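\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\h}{\mathbf h}
\newcommand{\e}{\mathbf e}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Domain branching at the edges of ultrathin ferromagnetic films with in-plane anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ground state energy of a wide ferromagnetic strip whose in-plane easy axis is not parallel to its edges. We use the two-dimensional thin film model, make no assumption on the domain pattern, and obtain explicit asymptotics as the thin film parameter $\nu$ tends to infinity, uniformly in the width. The minimal energy is reached asymptotically by a cascade of nested spike domains. In sufficiently wide strips at an angle $\beta$ to the easy axis, the cascade improves on one-dimensional edge domain walls by $(1+o(1))(6\pi^3)^{-1}\nu\sin^4\beta\,\ln\nu\,(\ln\ln\nu)^2$ per unit length, and no configuration does better. We also show that all near-minimizers screen the edge charge according to the same explicit law. Finally, for every fixed $\nu$ the gain over one-dimensional walls stays bounded as the width tends to infinity.
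\end{abstract}

\section{Introduction}

Where the easy axis of a ferromagnet meets the sample boundary, a uniformly magnetized state carries magnetic charge. The material can reduce the resulting stray field by forming reversed domains near the boundary, and it pays for this with domain walls. This competition produces the spike domains and branched patterns seen in many materials \cite{hubert,dkmo}.

For bulk uniaxial crystals the mathematical theory is well developed. The scaling law of the minimal energy was established by Choksi, Kohn and Otto \cite{ck,cko}. Otto and Viehmann \cite{ov} showed that the rescaled energy converges to a constant defined by a variational problem. Local energy bounds were obtained in \cite{rr}, and needle domains near saturation were studied in \cite{km}.

Thin films with in-plane magnetization behave differently, because a line of charge has a logarithmically divergent energy. The walls are N\'eel walls, and when the stray field is strong most of their energy is magnetostatic \cite{melcher,ignat}. DeSimone, Kn\"upfer and Otto \cite{dko} proved that a straight N\'eel wall is asymptotically optimal among two-dimensional competitors, and Ignat and Otto \cite{io} proved compactness at this energy level. Kn\"upfer and Shi \cite{ks} showed that a charged wall becomes a zigzag, in a regime where the stray field is logarithmically weak.

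The edge of such a film was studied by Lund, Muratov and Slastikov \cite{lms}. They constructed one-dimensional \emph{edge domain walls}, in which the magnetization turns from the easy axis to the direction of the edge. They asked whether these walls minimize the two-dimensional energy, pointing out that modulated edge domains are often observed. For exchange-biased films they later proved one-dimensionality by a convexity argument, which does not apply to uniaxial anisotropy \cite{lms2}.

In this paper we compute the two-dimensional ground state energy in the model of \cite{lms} for large values of the thin film parameter $\nu$; see Theorem~\ref{t:energy}. The minimum is lower than the energy of edge domain walls by an explicit amount. The optimal construction is a hierarchy of very slender triangular domains, each generation being about $\ln\nu$ times larger than the previous one. Unlike bulk branching, the hierarchy stops at a distance from the edge that does not grow with the sample. Theorem~\ref{t:screen} identifies the stray field of every near-minimizer, and Theorem~\ref{t:all} shows that the renormalized edge energy is bounded below for every $\nu>0$. We know of no earlier energy asymptotics for branching at the edge of an in-plane magnetized film.

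The main work is the lower bound, which uses the classical dual formulation of magnetostatics \cite{brown}. To price a wall we use the characteristic curves and the logarithmic interpolation estimate of \cite{dko,io}, in a local form that needs no boundary conditions. Logarithmic test potentials around charged walls, and the balance between wall length and wall charge, appear in \cite{ks}. The new ingredient is a single test potential that couples the edge charge at each scale to the walls at somewhat larger scales.

Section~\ref{s:model} describes the model and section~\ref{s:results} states the results. The upper bound is proved in section~\ref{s:upper}. Section~\ref{s:wall} contains the local estimate for walls, and section~\ref{s:lower} the lower bound. The remaining theorems are proved in section~\ref{s:rest}, and section~\ref{s:disc} discusses open questions. One-dimensional configurations are treated in the appendix.

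\section{Model}
\label{s:model}

The easy axis is $\e_2$. Fix $\beta\in(0,\pi/2]$, set $x=x_1\cos\beta+x_2\sin\beta$, and let $D=\{0<x<w\}$. A magnetization $\m\in H^1_{loc}(\overline D;\mathbb S^1)$ is \emph{admissible} if it is tangent to $\partial D$ and periodic along the strip with period $P$. Integrals are taken over one period unless they are visibly local.

Extend $\m$ by zero and let $\rho=\nabla\cdot\m\in L^2$. Write $z$ for the coordinate normal to the film. Let $\h\in L^2$ be the periodic gradient field in $\R^3$ with $-\nabla\cdot\h=\rho\,\delta_{\{z=0\}}$, so that $-\h$ is the stray field and
\begin{equation}\label{weak}
\int\h\cdot\nabla\Phi=\int_D\rho\,\Phi(\cdot,0)=-\int_D\m\cdot\nabla\Phi(\cdot,0)
\end{equation}
for periodic Lipschitz $\Phi$ with bounded support in $(x,z)$. The energy per period is
\begin{equation}\label{E}
E(\m)=\frac12\int_D\big(|\nabla\m|^2+m_1^2\big)+\frac\nu2\int|\h|^2 .
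\end{equation}
This is the periodic version of the energy $E_0$ of \cite[Section 2]{lms} with no applied field. Lengths are measured in Bloch wall widths, and $\nu$ is proportional to the film thickness. We set
\[
e=\inf_{\m}E(\m)/P,\qquad e_{1d}=\inf_{\m=\m(x)}E(\m)/P .
\]

An admissible $\m$ has an $H^1$ phase \cite{bz}, which is constant on each edge and hence periodic. Moreover, $\int|\h|^2\le\frac12\|\rho\|_2\|\m\|_2$ by Fourier transform, and the same bound holds for differences. Approximating the phase, we may therefore assume that $\m$ is smooth in $D$.

We mostly use the coordinates
\[
y=x_1,\qquad t=x/\sin\beta .
\]
They preserve area, and $\partial_2=\partial_t$, $\partial_1=\partial_y+\cot\beta\,\partial_t$. The strip is $0<t<T:=w/\sin\beta$, and the period in $y$ is $L:=P\sin\beta$.

Fix a radial function $0\le K\in C_c^\infty(B_1)$ with $\int_0^\infty\widehat K(\xi)^2d\xi=\frac12$, and let $K_r=r^{-2}K(\cdot/r)$. The symbol of $\int|\h|^2$ as a quadratic form in $\rho$ is $1/(2|\xi|)$, so
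\begin{equation}\label{square}
\int|\h|^2=\int_0^\infty\|\rho*K_r\|_2^2\,dr .
\end{equation}
For a straight line with unit charge density, the integrand equals $1/(2\pi r)$ per unit length.

Constants $C$ depend only on $\beta$. The proofs involve a fixed $\delta\in(0,\frac1{10})$, and $a\lesssim b$ means $a\le C_\delta b$ with $C_\delta$ depending on $\beta$ and $\delta$. The symbol $o(\cdot)$ refers to $\nu\to\infty$ with $\beta,\delta$ fixed, and is uniform in $w$, $P$ and $\m$.

\section{Statement of results}
\label{s:results}

For large $\nu$ define
\begin{equation}\label{par}
\ell=\ln\nu,\qquad \Lambda=\ln\ln\nu,\qquad n=\ln\frac w\nu,\qquad
n_*=\frac{2\sin^2\beta}{\pi^2}\,\ell\Lambda^2,\qquad
\lambda(s)=\min\Big\{1,\sqrt{s/n_*}\Big\}.
\end{equation}
An edge domain wall has width of order $\nu$ and charge $\pm\sin\beta$ per unit length. Accordingly (see the appendix),
\begin{equation}\label{e1d}
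e_{1d}=\frac{\nu\sin^2\beta}{2\pi}\,n+O(\nu)\qquad\text{for } w\ge2\nu\ge2 .
\end{equation}
Our main result is the two-dimensional counterpart of this formula.

\begin{theorem}\label{t:energy}
Let $\beta\in(0,\pi/2]$. As $\nu\to\infty$, uniformly in $P\ge w\ge2\nu$,
\begin{equation}\label{main}
e=\frac{\nu\sin^2\beta}{2\pi}\left(\int_0^n\big(2\lambda(s)-\lambda(s)^2\big)\,ds+o(n_*)\right).
\end{equation}
In particular, uniformly in $n\ge n_*$,
\[
e_{1d}-e=(1+o(1))\,\frac{\sin^4\beta}{6\pi^3}\,\nu\ln\nu\,(\ln\ln\nu)^2 .
\]
\end{theorem}

The integral in \eqref{main} equals $\frac43n^{3/2}n_*^{-1/2}-\frac12n^2n_*^{-1}$ for $n\le n_*$, and $n-\frac16n_*$ for $n\ge n_*$. The second assertion thus follows from the first and \eqref{e1d}. Letting $w\to\infty$ first and halving, we see how much a single edge gains over the wall of \cite{lms}.

The following calculation explains the formula. A $180^\circ$ N\'eel wall has energy
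\begin{equation}\label{sigma}
\sigma:=\frac{\pi\nu}{8\ell}
\end{equation}
per unit length, to leading order. Place reversed triangular domains along the edge, with period $p=\nu e^s$, base $fp$ and height $kp$. Per unit length in $y$, their walls cost $2\sigma k$, and the charges on these walls cost $\nu f^2s/(2\pi k)$. The optimal $k$ is of order $\ell\Lambda$. On the scales between $p$ and $kp$, a range of logarithmic length about $\Lambda$, the edge charge is multiplied by $1-2f$. The optimal choice is $1-2f=\lambda(s)$, which gives the integrand in \eqref{main}.

The screening factor $\lambda$ is not an artifact of this construction. Let $d=(x^2+z^2)^{1/2}$ be the distance to the edge $x=0$. An unscreened edge produces a field of strength $\sin\beta/(2\pi d)$. Consider the region
\[
\mathcal C=\big\{|z|>\max\{|x|,2\nu\},\ d<w/2\big\}
\]
above and below this edge.

\begin{theorem}\label{t:screen}
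Let $\nu\to\infty$ and $P\ge w\ge 2\nu$, and let $\m$ be admissible with $E(\m)/P\le e+o(\nu n_*)$. Then
\[
\frac1P\int_{\mathcal C}\Big(|\h|-\lambda\big(\ln\tfrac d\nu\big)\frac{\sin\beta}{2\pi d}\Big)^2=o(n_*).
\]
The same holds at the other edge.
\end{theorem}

When $n\ge n_*$, replacing $\lambda$ by $1$ makes the left-hand side of order $n_*$. Thus screening must take place on almost all scales up to
$\nu e^{n_*}=\nu^{1+2\pi^{-2}\sin^2\beta\,(\ln\ln\nu)^2}$,
and it stops there.

Our last result needs no assumption on $\nu$. It shows that the logarithmic divergence removed by the renormalization in \cite{lms} is also the correct one in two dimensions.

\begin{theorem}\label{t:all}
For every $\nu>0$ and $\beta\in(0,\pi/2]$ there is a constant $C(\nu,\beta)$ such that for all $P\ge w\ge2$
\[
\frac{\nu\sin^2\beta}{2\pi}\ln w-C(\nu,\beta)\le e\le e_{1d}\le\frac{\nu\sin^2\beta}{2\pi}\ln w+C(\nu,\beta).
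\]
\end{theorem}

\section{Proof of Theorem \ref{t:energy}: upper bound}
\label{s:upper}

We prove the upper bound in \eqref{main} with error $C\delta n_*+o(n_*)$. If $n\le3\delta n_*$, it follows from \eqref{e1d}. Assume that $n>3\delta n_*$.

\paragraph{Step 1: construction.}
Let $J$ be the largest integer with $J\Lambda\le\min\{n,n_*\}-2\delta n_*$. For $1\le j\le J$ choose
$p_j=(1+o(1))\nu e^{\delta n_*}\ell^j$ with $L/p_j\in\mathbb N$. This is possible because $p_J/L\to0$. Put $p_{J+1}=\ell p_J$ and
\[
s_j=\ln\frac{p_j}\nu,\quad\lambda_j=\lambda(s_j),\quad f_j=\frac{1-\lambda_j}2,\quad k_j=\frac{f_j}{\pi}\sqrt{2\ell s_j},\quad t_j=k_jp_j .
\]
Then $1\lesssim f_j\le\frac12$, $\ell\Lambda\lesssim k_j\lesssim\ell\Lambda$ and $t_J/w\to0$. The \emph{spikes} of generation $j$ are the triangles
\[
|y-ip_j|<\tfrac12f_jp_j(1-t/t_j),\qquad 0<t<t_j,\qquad i\in\mathbb Z .
\]
We call their two long sides \emph{walls}. Discard every spike of generation $j$ that comes within distance $p_j$ of a wall of a higher generation. Such a wall moves by $\lesssim p_j$ in $y$ while $t\lesssim t_j$. Hence the discarded spikes lie within $\lesssim p_j$, in the $y$ direction, of the base points of walls of higher generations.

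Let $\xi_j=-1$ on the retained spikes of generation $j$ and $\xi_j=1$ elsewhere, and put $\chi=\prod_j\xi_j$. Reflect this pattern by $t\mapsto T-t$ to define $\chi$ near the other edge, and set $\chi=0$ outside $D$. The union $\Gamma$ of the retained walls has length $\lesssim L\ell^2\Lambda^2$.

With $\eps=\ell/\nu$ and $M=\ln(1+\nu^2/\eps^2)=(4+o(1))\ell$, define the N\'eel profile
\[
U(b)=\big(1-M^{-1}\ln(1+b^2/\eps^2)\big)_+ .
\]
It vanishes for $|b|\ge\nu$, and direct integration gives
\begin{equation}\label{U}
\int_\R\Big(\frac{U'^2}{1-U^2}+U^2\Big)db\le\frac{C\nu}{\ell^2},\qquad
\|U\|_{\dot H^{1/2}}^2\le\pi\int_0^\infty U'(b)^2\,b\,db\le\frac{2\pi}M .
\end{equation}
The $\dot H^{1/2}$ bound comes from the radial extension of $U$ to a half-plane. Let $\theta^0=\arcsin U(\dist(\cdot,\Gamma))$ where $\chi=1$, and $\theta^0=\pi-\arcsin U(\dist(\cdot,\Gamma))$ where $\chi=-1$. Finally set
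\[
\m=(\sin\theta,\cos\theta),\qquad
\theta=\theta^0+(\pi-\beta-\theta^0)\big(1-\dist(\cdot,\partial D)/\nu\big)_+ .
\]
This map is admissible and $|\nabla\m|\le C\nu$. We estimate its energy using \eqref{square}. All contributions below are counted for one edge.

\paragraph{Step 2: local energy and scales $r\le r_*:=\nu\ell^{10}$.}
The points within $10r_*$ of two walls, or of a wall and an edge, cover an area $\lesssim\ell\Lambda r_*^2$ per spike. They contribute at most a fixed power of $\nu$ per spike. There are $\lesssim L/p_1$ spikes, and $p_1$ exceeds every power of $\nu$, so their total contribution is $o(L)$.

On the disc of radius $r_*$ about any other point, $\m$ coincides with a constant, with a one-dimensional edge layer, or with a straight wall. In an edge layer the local energy is at most $C\nu$ and $\|\rho*K_r\|_2^2\le C\min\{\nu^{-1},r^{-1}\}$, both per unit length. The layer therefore contributes $\lesssim\nu\Lambda L$.

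Across a wall with unit normal $\mathbf n$ and normal coordinate $b$ we have
\[
\m\cdot\mathbf n=n_1U\pm n_2V,\qquad V=\operatorname{sgn}(b)\sqrt{1-U^2},\qquad |n_2|\lesssim(\ell\Lambda)^{-1}.
\]
By \eqref{U}, the local energy per unit length is $o(\sigma)$, and the stray field energy of the first term is at most $\frac\nu4\|U\|_{\dot H^{1/2}}^2\le(1+o(1))\sigma$. Since $\|V'\|_1=2$ and $\|V'\|_2^2\le C\nu$, the second term contributes at most
\[
C\nu n_2^2\int_0^{r_*}\min\{\nu,r^{-1}\}\,dr\lesssim\frac{\nu}{\ell\Lambda^2}=o(\sigma).
\]
The cross term is $o(\sigma)$ by Cauchy--Schwarz. The total for this step is at most
\begin{equation}\label{up1}
(1+o(1))\,L\sum_j2\sigma k_j+o(\nu n_*L).
\end{equation}

\paragraph{Step 3: reduction to $\chi$.}
The bounded function $\m-\chi\e_2$ is supported on an area $\lesssim\nu L\ell^2\Lambda^2$. Hence
\[
\|\nabla\cdot(\m-\chi\e_2)*K_r\|_2^2\lesssim\nu L\ell^2\Lambda^2r^{-2},\qquad
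\|\partial_2\chi*K_r\|_2^2\lesssim L\ell^2\Lambda^2r^{-1}.
\]
Replacing $\rho$ by $\partial_2\chi$ on the scales $r\ge r_*$ thus changes the energy by $\lesssim\nu L\ell^2\Lambda^2(\nu/r_*)^{1/2}=o(\nu L)$. The scales $r\ge w/8$ contribute at most $C\nu L$, because $\|\chi*\partial_2K_r\|_2^2\le CLw/r^2$. For the remaining scales we split the plane according to whether the distance to $\partial D$ exceeds $2r$.

\paragraph{Step 4: charges on the walls.}
At distances greater than $2r$ from $\partial D$ we have $|\partial_2\chi*K_r|\le\sum q_j$. Here $q_j=|\partial_2\xi_j|*K_r$, and the sum runs over those $j$ with $t_j\ge r$. The measure $|\partial_2\xi_j|$ has density $(1+o(1))f_j/k_j$ on walls of total length at most $(2+o(1))k_jL$. Consequently $q_j\lesssim(k_jr)^{-1}+t_j^{-1}$, and $q_j$ is supported in $\{t\le Ct_j\}$.

For $r\le p_j/C$, the contributions of distinct walls of generation $j$ overlap only near the tips, on an area $\lesssim k_jr^2$ per spike. So
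\[
\|q_j\|_2^2\le(1+o(1))\frac{Lf_j^2}{\pi k_jr}+\frac{C_\delta L}{t_j}.
\]
For $p_j/C\le r\le t_j$ we have $\|q_j\|_2^2\lesssim L/t_j$. To bound the cross terms, note that $\sum_{i>j}\int_{\{t\le Ct_j\}}q_i\lesssim L/\ell$. They add up to
\[
\lesssim\frac L\ell\sum_j\int_{r_*}^{t_j}\Big(\frac1{k_jr}+\frac1{t_j}\Big)dr\lesssim \frac{LJ\Lambda}{\ell}=o(n_*L).
\]
Since $J=o(n_*)$, the total for this step is at most
\begin{equation}\label{up2}
(1+o(1))\,L\sum_j\frac{\nu f_j^2s_j}{2\pi k_j}+o(\nu n_*L).
\end{equation}

\paragraph{Step 5: charge at the edge.}
Let $I(r)=\int_{|x|<2r}|\chi*\partial_2K_r|^2$. We always have $I(r)\le CL/r$, and the value for $\chi=\mathbf 1_D$ is $I_0(r)=L\sin\beta/(2\pi r)$.

Suppose that $\Lambda^2p_j\le r\le p_{j+1}/\Lambda$. Exclude the values of $y$ within $C_\delta r$ of a base point of a wall of generation higher than $j$. They form a fraction $\lesssim1/\Lambda$ of the period. On the disc of radius $r$ about any remaining point, the higher generations give a constant factor $\pm1$ and no spike of generation $j$ has been discarded. The lower generations are confined to $t\lesssim r/\Lambda$. The function $\xi_j$ has period $p_j\le r/\Lambda^2$ in $y$, and its mean is $1-2f_j(1-t/t_j)=\lambda_j+o(1)$. Therefore
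\[
\chi*\partial_2K_r=\pm\lambda_j\mathbf 1_D*\partial_2K_r+o(1/r)
\]
at these points, and $I(r)=(\lambda_j^2+o(1))I_0(r)$.

For $r\ge t_J$ we have $I(r)\le(1+Ct_J/r)I_0(r)$. The scales in $[r_*,t_J]$ not yet covered have logarithmic measure at most $\delta n_*+C_\delta(\Lambda+J\ln\Lambda)=\delta n_*+o(n_*)$. The total for this step is thus at most
\begin{equation}\label{up3}
\frac{\nu L\sin\beta}{4\pi}\Big(\sum_j\Lambda\lambda_j^2+(n-n_*)_++C\delta n_*+o(n_*)\Big).
\end{equation}

\paragraph{Step 6: conclusion.}
By \eqref{par}, \eqref{sigma} and the choice of $k_j$,
\[
2\sigma k_j+\frac{\nu f_j^2s_j}{2\pi k_j}=\nu f_j\sqrt{\frac{s_j}{2\ell}}
=\frac{\nu\sin\beta}{4\pi}\,\Lambda\cdot2\lambda_j(1-\lambda_j).
\]
Add \eqref{up1}, \eqref{up2} and \eqref{up3} for both edges and divide by $P=L/\sin\beta$. Since $s_{j+1}-s_j=\Lambda+o(1)$, the sum $\sum_j\Lambda(2\lambda_j-\lambda_j^2)$ is a Riemann sum, bounded by $\int_0^{\min\{n,n_*\}}(2\lambda-\lambda^2)\,ds+o(n_*)$. This proves the upper bound. \qed

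\section{The cost of a domain wall}
\label{s:wall}

Let $\m$ be any smooth admissible map. Replacing $P$ by a multiple, we may assume that $L\ge T$ and choose $W\in[\nu,2\nu]$ with $L/W\in\mathbb N$. For planar sets $A$ define
\[
\mu(A)=\frac12\int_{A\cap D}\big(|\nabla\m|^2+m_1^2\big)+\frac\nu2\int_{A\times(-W,W)}|\h|^2 .
\]
A \emph{cell} is a square of the grid of mesh $W$ in the $(y,t)$ coordinates that is contained in $D$.

\begin{proposition}\label{p:wall}
If two cells $Q,Q'$ are adjacent in the $y$ direction and $\int_Qm_2\cdot\int_{Q'}m_2\le0$, then $\mu(Q\cup Q')\ge(1-o(1))\sigma W$.
\end{proposition}

We argue by contradiction, along a sequence $\nu_k\to\infty$ with $\mu(Q\cup Q')\le c\,\sigma W$ for some $c<1$. Rescale lengths by $W$, so that the two cells form the parallelogram $\Omega=\{|y|<1,\ 0<t<1\}$. Write $\m_k=\m(W\cdot)$, $\rho_k=\nabla\cdot\m_k$, $\h_k=W\h(W\cdot)$ and $\mu_k=\mu(W\cdot)/(\sigma W)$. Then $\mu_k(\Omega)\le c$ and
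\begin{equation}\label{resc}
\frac{4\ell}\pi\int_{A\times(-1,1)}|\h_k|^2\le\mu_k(A),\qquad
\int_\Omega\rho_k^2\le\frac{C\nu^2}\ell,\qquad\int_\Omega m_{k,1}^2\le\frac C\ell .
\end{equation}
Hence $m_{k,1}\to0$ in $L^2$ and $\rho_k\to0$ in distributions. Along a subsequence, $\m_k\rightharpoonup\zeta(y)\e_2$ with $|\zeta|\le1$, and $\mu_k\rightharpoonup\mu_\infty$ as measures in $\Omega$.

An \emph{orbit} is an integral curve of $\m_k^\perp=(-m_{k,2},m_{k,1})$. This field has no zeros, so by the Poincar\'e--Bendixson theorem every orbit leaves every closed rectangle in $\Omega$, in both time directions. Rectangles in this section have sides parallel to $\e_1$ and $\e_2$. The next lemma adapts the method of \cite{dko}.

\begin{lemma}\label{l:orbit}
Let $\mathcal R\Subset\Omega$ be an open rectangle and $\eta\in C_c^\infty(\mathcal R)$ with $0\le\eta\le1$. Let $\gamma_k$ be an arc of an orbit in $\mathcal R$ with endpoints on $\partial\mathcal R$. Let $\varsigma_k=1$ on the side of $\gamma_k$ for which $\m_k$ is the outer normal, and $\varsigma_k=-1$ on the other side. Then $I_k=\int_{\gamma_k}\eta$ is bounded, and for $\alpha\in[0,1]$
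\begin{equation}\label{orbit}
\mu_k(\mathcal R)\ge(2\alpha-\alpha^2)I_k-\alpha\int\varsigma_k\m_k\cdot\nabla\eta-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Constants here may depend on $\eta$ and $\mathcal R$. Put $f=\varsigma_k\eta$. The divergence theorem gives
\begin{equation}\label{div}
\int f\rho_k=2I_k-\int\varsigma_k\m_k\cdot\nabla\eta,\qquad
\int\varsigma_k\partial_2\eta=2\int_{\gamma_k}\eta\,m_{k,2}.
\end{equation}
If the segment $[X,X+v]$ meets $\gamma_k$ at $X'$, then $|f(X+v)-f(X)|\le2\eta(X')+C|v|$. Otherwise this difference is at most $C|v|$. The area formula and $\eta^2\le\eta$ therefore yield, for $|v|\le1$,
\begin{equation}\label{shift}
\|f(\cdot+v)-f\|_2^2\le(4+C|v|)\int_{\gamma_k}\eta\,|v\cdot\m_k|+C|v|^2 .
\end{equation}
Let $\tilde f$ be the mollification of $f$ at scale $\nu^{-2}$. It also satisfies \eqref{shift}, and
\[
\|f-\tilde f\|_2^2\le C\nu^{-2}(1+I_k),\qquad\|\nabla\tilde f\|_2^2\le C\nu^2(1+I_k).
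\]
By \eqref{resc}, $\int(f-\tilde f)\rho_k=o(1+I_k)$. Let $F$ be the harmonic extension of $\tilde f$ to both half-spaces. Using \eqref{shift} for $\nu^{-2}<|v|<1$, and the trivial bounds for other $v$, we get
\[
\int_{\R^3}|\nabla F|^2=\frac1{2\pi}\int_{\R^2}\frac{\|\tilde f(\cdot+v)-\tilde f\|_2^2}{|v|^3}\,dv\le\frac{16\ell}\pi I_k+C(1+I_k).
\]
Multiply $F$ by a fixed cutoff supported in $\mathcal R\times(-1,1)$ and equal to $1$ near $\operatorname{supp}\eta\times\{0\}$. Since $|F|\le1$, the product $\Phi$ satisfies $\|\nabla\Phi\|_2\le\|\nabla F\|_2+C$. By \eqref{weak}, \eqref{resc} and Young's inequality,
\[
\alpha\int\tilde f\rho_k\le\mu_k(\mathcal R)+\frac{\pi\alpha^2}{16\ell}\|\nabla\Phi\|_2^2\le\mu_k(\mathcal R)+\alpha^2I_k+o(1+I_k).
\]
Combine this with \eqref{div}. The case $\alpha=1$ shows that $I_k$ is bounded, and \eqref{orbit} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wall}]
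\emph{Step 1: $|\zeta|=1$ almost everywhere.}
For almost every $X_0\in\Omega$, the coordinate $y_0$ of $X_0$ is a Lebesgue point of $\zeta$, and the closed square of side $4r$ centered at $X_0$ has $\mu_\infty$-measure $o(r)$ as $r\to0$. Let $\mathcal R$ be the interior of this square and $\gamma_k$ the orbit through $X_0$. Choose $\eta$ equal to $1$ on the concentric square of side $r$, with $|\nabla\eta|\le C/r$. Then $I_k\ge r$.

Lemma~\ref{l:orbit} with a larger cutoff bounds the length of $\gamma_k$ near $\operatorname{supp}\eta$. So $\varsigma_k$ converges strongly there along a subsequence, and by \eqref{div}
\[
\lim_k\int\varsigma_k\m_k\cdot\nabla\eta\le2|\zeta(y_0)|\lim_kI_k+o(r).
\]
Taking $\alpha=1-|\zeta(y_0)|$ in \eqref{orbit} gives $\alpha^2r\le o(r)$, so $\alpha=0$. It follows that $\m_k\to\zeta\e_2$ strongly in $L^2$. By the hypothesis on the means, $\zeta$ takes both values $\pm1$ on sets of positive measure.

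\emph{Step 2: choice of two lines.}
Let $g\in L^1$ be the derivative of the projection of $\mu_\infty$ onto the $y$ axis. Fix a large number $M$. Integrating $\zeta(y+b)-\zeta(y)$ between two Lebesgue points with opposite signs shows that $\zeta(y+b)\ne\zeta(y)$ on a set of measure at least $(1-o(1))b$ as $b\to0$. On the other hand, $|\{g>1/(M^2b)\}|=o(b)$. Hence for all small $b$ there are Lebesgue points $y_-$ and $y_+=y_-+b$ of $\zeta$ with
\[
\zeta(y_+)=-\zeta(y_-),\qquad g(y_\pm)\le1/(M^2b).
\]
Put $q=Mb$. For a small $r\ll b$ consider the rectangles
\[
\mathcal R_i=(y_--b,y_++b)\times(iq,iq+q),\qquad
\mathcal B_i^\pm=(y_\pm-r,y_\pm+r)\times(iq-q,iq+2q)
\]
in the $(x_1,x_2)$ plane. They are compactly contained in $\Omega$ for at least $1/q-C$ values of $i$. Summing over these values, $\sum_i\mu_\infty(\overline{\mathcal B_i^\pm})\le Cr/(M^2b)$ when $r$ is small. So at least $(1-C/M)/q-C$ of them are \emph{good}, meaning that $\mu_\infty(\overline{\mathcal B_i^\pm})<r$ for both signs.

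\emph{Step 3: barriers.}
Let $i$ be good. The limiting field $\zeta\e_2^\perp$ has horizontal component $-\zeta(y_\pm)$ at $y_\pm$. We claim that for large $k$ no orbit crosses $\mathcal B_i^\pm$ in the opposite direction while staying in $\{iq\le x_2\le iq+q\}$.

Suppose that $\gamma_k$ does so. Take $\eta=\eta_1(y)\eta_2(x_2)$ supported in $\mathcal B_i^\pm$, with $\int\eta_1\ge r$, $\eta_2=1$ on $[iq,iq+q]$ and $\int|\eta_2'|=2$. Along an orbit parametrized by arc length we have $\dot y=-m_{k,2}$. Thus $\zeta(y_\pm)\int_{\gamma_k}\eta\,m_{k,2}=-\int\eta_1$. By \eqref{div} and strong convergence,
\[
\limsup_k\int\varsigma_k\m_k\cdot\nabla\eta\le-2r+2\int_{y_\pm-r}^{y_\pm+r}|\zeta-\zeta(y_\pm)|\,dy=-2r+o(r).
\]
For small $r$, \eqref{orbit} with $\alpha=1$ now contradicts the goodness of $i$.

\emph{Step 4: a vertical orbit.}
The limiting field points in opposite directions at $y_-$ and $y_+$. Choose the direction of time in which it points inward. By Step 3, an orbit starting on the vertical midline of $[y_--r,y_++r]\times[iq,iq+q]$ cannot reach the vertical sides while it remains in this rectangle. It therefore reaches the top or the bottom.

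Exit times are bounded for fixed $k$, by compactness. So the starting points whose orbit reaches the top without leaving the closed rectangle form a closed nonempty set, and so do those for the bottom. The midline is connected, so the two sets meet. We obtain an arc of an orbit that joins the bottom and top of $\mathcal R_i$ inside $\{y_--r\le y\le y_++r\}$.

Apply Lemma~\ref{l:orbit} in $\mathcal R_i$ with $\alpha=1$ and $\eta=\eta_1(y)\eta_2(x_2)$, where now $\eta_1=1$ on $[y_--r,y_++r]$, $\int\eta_2\ge q-b$ and $\int|\eta_2'|=2$. Then $I_k\ge q-b$. Since $m_{k,1}\to0$, we also have $|\int\varsigma_k\m_k\cdot\nabla\eta|\le6b+o(1)$. Hence $\liminf_k\mu_k(\mathcal R_i)\ge q-7b$. Summing over the good $i$ gives
\[
c\ge(1-C/M-CMb)(1-7/M).
\]
This is false if $M$ is large and then $b$ is small.
\end{proof}

We use the proposition to replace $\m$ by a two-valued pattern whose walls are paid for by $\mu$. Let $\mu_0=\mu(\{x<w/2\})$.

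\begin{lemma}\label{l:coarse}
On the union of the cells contained in $\{t<T/2\}$ there is a function $\chi=\pm1$, constant on each cell, with the following properties. Let $N(t)$ be the number of jumps of $\chi(\cdot,t)$ per period, and $\N=\int N\,dt$. Then
\begin{equation}\label{coarse}
\|\m-\chi\e_2\|_2^2\le CW\mu_0,\qquad\int|D\chi|\le C\mu_0,\qquad\sigma\N\le(1+o(1))\mu_0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla m_2|=|m_1||\nabla\m|\le\frac12(|\nabla\m|^2+m_1^2)$ and $1-|m_2|\le m_1^2$. Let $\varsigma_Q$ be the sign of $\int_Qm_2$, with $\varsigma_Q=1$ in case of a tie. Poincar\'e's inequality gives
\[
\int_Q|\m-\varsigma_Q\e_2|^2=2\int_Q(1-\varsigma_Qm_2)\le CW\mu(Q).
\]
The same holds for the union of two adjacent cells. Call $Q$ \emph{quiet} if $\mu(Q)\le c_0W$, where $c_0=c_0(\beta)$ is so small that adjacent quiet cells have the same sign.

Put $\chi=\varsigma_Q$ on quiet cells. On each maximal run of non-quiet cells in the $y$ direction, let $\chi$ take its value on the preceding quiet cell. If a row has no quiet cell, put $\chi=1$ on it. There are at most $\mu_0/(c_0W)$ non-quiet cells, which gives the first two estimates.

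Each jump in a row comes from a run lying between quiet cells of opposite signs. This run, together with these two cells, contains a pair to which Proposition~\ref{p:wall} applies. The run therefore has $\mu$-measure at least $(1-o(1))\sigma W-2c_0W=(1-o(1))\sigma W$. The runs are disjoint, and the last estimate follows.
\end{proof}

\section{Proof of Theorem \ref{t:energy}: lower bound}
\label{s:lower}

Let $\mathcal O=\{x<w/2,\ |z|>W\}$. The part of the energy located in $\{x<w/2\}$ is $E^+=\mu_0+\frac\nu2\int_{\mathcal O}|\h|^2$.

\begin{proposition}\label{p:lower}
For large $\nu$ and every smooth admissible $\m$ there is a potential $\Phi$ such that
\begin{equation}\label{lower}
E^+\ge\frac{\nu L\sin\beta}{4\pi}\Big(\int_0^n(2\lambda-\lambda^2)\,ds-C\delta n_*\Big)+\frac\delta2\mu_0+\frac\nu2\int_{\mathcal O}|\h-\nabla\Phi|^2 .
\end{equation}
\end{proposition}

The energy is invariant under $\m(X)\mapsto\m(X_0-X)$, where $X_0/2$ lies on the midline of the strip. So the same estimate holds for the other half. Adding the two, dividing by $P$, and letting $\nu\to\infty$ and then $\delta\to0$ completes the proof of Theorem~\ref{t:energy}.

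\begin{proof}
Set
\[
\kappa=\ell^{1+\delta},\qquad r_0=\nu e^{\delta n_*},\qquad r_1=\frac T{4\kappa},\qquad s(r)=\ln\frac r\nu .
\]
If $r_1\le r_0$, then $n\le2\delta n_*$ and we take $\Phi=0$. Otherwise let $\chi$ be given by Lemma~\ref{l:coarse}. We construct $\Phi=\Phi_0+\sum_{j\ge1}\Phi_j$, supported in $\{t\le T/3\}$. The first term detects the charge at the edge, and the others detect the charges on the walls.

\paragraph{Step 1: the edge potential.}
Define
\[
\bar a(r)=\frac{\sin\beta}{2\pi}\lambda\big((1-4\delta)s(r)\big),\qquad a=\bar a\,\mathbf 1_{[r_0,r_1]},\qquad
\psi(y,r)=\frac{a(r)}{2r}\int_{y-r}^{y+r}\chi(y',\kappa r)\,dy' .
\]
Note that $\psi$ reads the sign of $\chi$ at the distance $\kappa r$, not $r$. We have $|\psi|\le a$ and $|\partial_y\psi|\le a/r$. Outside a set of $y$ of measure at most $2rN(\kappa r)$, we have $\psi=a(r)\chi(y,\kappa r)$ and $\partial_y\psi=0$.

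With $R=d/\sin\beta$, so that $R=t$ on the film, let
\[
\Phi_0=\int_R^\infty\psi(y,r)\frac{dr}r .
\]
Then $\nabla\Phi_0=-\psi(y,R)\nabla R/R+V\nabla y$, where $V=\int_R^\infty\partial_y\psi\,dr/r$. In particular $|\nabla\Phi_0|\le C/\max\{R,r_0\}$. The volume element is $\sin\beta\,R\,dR\,d\phi\,dy$, with $\phi$ the angle about the edge, and $|\nabla R|=1/\sin\beta$. Moreover
\[
\int_0^\infty\!\!\int|V|\,dy\,dR\le C\int_{r_0}^{r_1}N(\kappa r)\,dr\le C\N/\kappa .
\]
It follows that
\begin{equation}\label{Phi0}
\int|\nabla\Phi_0|^2\le\frac{2\pi L}{\sin\beta}\int a^2\frac{dr}r+\frac{C\N}\kappa,\qquad
\int\Big(|\nabla\Phi_0|-\frac{a(R)}d\Big)^2\le\frac{C\N}\kappa .
\end{equation}

The additional potential that we want to put on the walls is
\[
v(y,t)=\int_{t/\kappa}^t\psi(y,r)\frac{dr}r .
\]
It is supported in $r_0\le t\le T/4$. On the film, $-\partial_t(\Phi_0+v)=\psi(y,t/\kappa)/t$. Therefore
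\begin{equation}\label{lin0}
-\int_D\chi\,\partial_t(\Phi_0+v)=\iint\chi(y,\kappa r)\psi(y,r)\,dy\,\frac{dr}r\ge L\int a\frac{dr}r-\frac{C\N}\kappa .
\end{equation}
We also have $|\nabla v|\le C\kappa/t$ and $|v|\le\bar v(t):=\bar a(t)\ln\kappa$. The definition of $n_*$ is exactly what makes
\begin{equation}\label{vbar}
\bar v(t)^2=(1+\delta)^2\frac{n_*}{8\ell}\lambda\big((1-4\delta)s(t)\big)^2\le(1-2\delta)\frac{\min\{s(t),2n_*\}}{8\ell}.
\end{equation}

\paragraph{Step 2: splitting $v$ among scales.}
Let $B=\sqrt\Lambda$ and
\[
b_j=\nu^{10}e^{j(B+\sqrt B)},\qquad A_j=e^{2B}b_j ,
\]
for those $j\ge1$ with $b_j\le\nu e^{2n_*}$. There are $J\le2n_*/B$ such indices, so that
\begin{equation}\label{small}
J\ell^{-2}e^{-\sqrt B}=o(1/\ell),\qquad e^{2B}=o(\ell).
\end{equation}
For $t\ge r_0$ put
\[
\vartheta_j(t)=\min\Big\{1,\ln_+\frac t{\nu^{10}A_j}\Big\},\qquad
\Theta=\sum_j\vartheta_j,\qquad v_j=\frac{\vartheta_j}\Theta v,\qquad\bar v_j=\frac{\vartheta_j}\Theta\bar v .
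\]
Since $\ell=o(n_*)$, we have $\Theta=(1+o(1))\min\{s(t),2n_*\}/B$. By \eqref{vbar}, for large $\nu$,
\begin{equation}\label{vj}
|v_j|\le\bar v_j\le\frac1\ell,\qquad
\sum_j\bar v_j^2\le\frac{\bar v^2}\Theta\le(1-2\delta+o(1))\frac B{8\ell},\qquad
|\nabla v_j|+|\bar v_j'|\le\frac{\nu^{-9}}{A_j}.
\end{equation}
The function $v_j$ vanishes unless $t\in\mathcal I_j:=[\max\{r_0,\nu^{10}A_j\},\,T/4]$.

\paragraph{Step 3: the wall potentials.}
Fix $j$ and $\tau\in\mathcal I_j$, and let
\[
\Delta(y)=\chi(y,\tau+A_j)-\chi(y,\tau)\in\{0,\pm2\}.
\]
Consider the maximal intervals on which $\Delta$ is a nonzero constant. Call such an interval \emph{short} if its length is at most $b_j$, and \emph{long} otherwise. The whole circle counts as a long interval. Each proper interval accounts for an amount $4$ of the total variation of $\Delta$. Hence the number $N_j(\tau)$ of short intervals satisfies
\begin{equation}\label{count}
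N_j(\tau)\le\tfrac12\big(N(\tau)+N(\tau+A_j)\big).
\end{equation}
Let $\omega_j(\tau)$ be the total length of the long intervals, and put
\[
Z_j=b_j^{-1}\int_{\mathcal I_j}\omega_j\,d\tau,\qquad Z=\sum_jZ_j .
\]

In the $(y,z)$ plane, let $\varrho$ be the distance to the set of midpoints of the short intervals, located at $z=0$. Define
\[
G=\min\big\{1,\ B^{-1}\ln_+(e^Bb_j/\varrho)\big\}.
\]
Then $G=1$ on the short intervals. Since $G$ is a maximum of $N_j$ radial functions, $\|\nabla G\|_2^2\le2\pi N_j/B$. For $y$ in a long interval $I$ define
\[
G^*=\operatorname{sgn}\Delta(y)\,\min\{1,\dist(y,\partial I)/b_j\}\,(1-|z|/b_j)_+ ,
\]
and let $G^*=0$ elsewhere. Then $\int G^*(y,0)\Delta\,dy\ge\omega_j/2$. Set
\[
F_\tau(y,z)=v_j(y,\tau)\,G+\frac6\ell\,G^*,\qquad
\Phi_j(y,t,z)=\frac1{A_j}\int_{t-A_j}^tF_\tau(y,z)\,d\tau ,
\]
with $F_\tau=0$ for $\tau\notin\mathcal I_j$.

\paragraph{Step 4: the linear term.}
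On the long intervals $|v_j(G-1)\Delta|\le2/\ell$. Therefore
\[
\int F_\tau(y,0)\Delta\,dy\ge\int v_j(y,\tau)\Delta\,dy+\omega_j/\ell .
\]
Since $\partial_t\Phi_j=(F_t-F_{t-A_j})/A_j$, a shift of variables gives
\[
-\int_D\chi\,\partial_t\Phi_j=\frac1{A_j}\iint F_\tau(y,0)\Delta\,dy\,d\tau\ge\int\tilde v_j\,d(\partial_t\chi)+\frac{e^{-2B}}\ell Z_j .
\]
Here $\tilde v_j(y,t)$ is the average of $v_j(y,\cdot)$ over $(t-A_j,t)$. By \eqref{vj}, $|\tilde v_j-v_j|\le\nu^{-9}$. Summing over $j$ and using \eqref{coarse} and \eqref{lin0}, we obtain
\begin{equation}\label{lin}
-\int_D\chi\,\partial_t\Phi\ge L\int a\frac{dr}r+\frac{e^{-2B}}\ell Z-\frac{C\N}\kappa-\nu^{-8}\mu_0 .
\end{equation}

\paragraph{Step 5: the Dirichlet integral.}
By construction and \eqref{vj}, we have $|F_\tau|\le7/\ell$ and $|\nabla F_\tau|\le C/(\ell b_j)$. The support of $F_\tau$ has area at most $C(N_je^{2B}b_j^2+\omega_jb_j)$. Furthermore,
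\begin{align*}
\|\nabla F_\tau\|_1&\le C\ell^{-1}(N_je^Bb_j+\omega_j),\\
\|\nabla F_\tau\|_2^2&\le\Big(1+\frac\delta4\Big)\frac{2\pi}B\,\bar v_j(\tau)^2N_j+C_\delta\Big(\nu^{-18}N_j+\frac{\omega_j}{\ell^2b_j}\Big).
\end{align*}
We apply Jensen's inequality to the derivatives of $\Phi_j$ in $(y,z)$. For the $t$ derivative, the explicit formula in Step 4 gives
\[
\|\partial_t\Phi_j\|_2^2\le C\ell^{-2}(e^{-2B}\N+Z_j).
\]
The Euclidean gradient satisfies $|\nabla\Phi_j|\le|\nabla_{y,z}\Phi_j|+C|\partial_t\Phi_j|$. Using \eqref{count} and the bound on $\bar v_j'$, we arrive at
\begin{gather*}
\|\nabla\Phi_j\|_\infty\le\frac C{\ell b_j},\qquad
\|\nabla\Phi_j\|_1\le\frac{Cb_j}\ell(e^B\N+Z_j),\\
\|\nabla\Phi_j\|_2^2\le\Big(1+\frac\delta2\Big)\frac{2\pi}B\int_{t\ge r_0}\bar v_j^2N\,dt+\frac{C_\delta}{\ell^2}(e^{-2B}\N+Z_j).
\end{gather*}
By \eqref{vj}, the main terms in the last line add up to at most $(1-\frac32\delta+o(1))\frac\pi{4\ell}\N$.

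The potentials are almost orthogonal. Indeed, $b_{j+1}=e^{B+\sqrt B}b_j$, so
\[
\sum_{1\le j<i}\|\nabla\Phi_j\|_1\|\nabla\Phi_i\|_\infty\le C\ell^{-2}\big(Je^{-\sqrt B}\N+Z\big).
\]
The cross terms with $\Phi_0$ obey the same bound, because $|\nabla\Phi_0|\le C\nu^{-10}/A_j$ on the support of $\Phi_j$. Combining these estimates with \eqref{Phi0} and \eqref{small}, we find for large $\nu$
\begin{equation}\label{dir}
\frac\nu2\int|\nabla\Phi|^2\le\frac{\pi\nu L}{\sin\beta}\int a^2\frac{dr}r+(1-\delta)\sigma\N+\frac{C_\delta\nu}{\ell^2}Z .
\end{equation}

We also need a bound on horizontal planes. For fixed $z$, the support of $F_\tau(\cdot,z)$ has length at most $C(N_je^Bb_j+\omega_j)$. Hence $\int|\nabla\Phi_j(\cdot,z)|^2\le Cb_j^{-1}(e^B\N+Z_j)$. Also $\int|\nabla\Phi_0(\cdot,z)|^2\le CL/r_0$. Since $b_j\ge\nu^{10}$,
\begin{equation}\label{plane}
S:=\operatorname*{ess\,sup}_z\int|\nabla\Phi(\cdot,z)|^2\le\nu^{-9}(L+\N+Z).
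\end{equation}
The same bound holds for the gradient of $\Phi(\cdot,0)$, and we enlarge $S$ to include it.

\paragraph{Step 6: conclusion.}
Expanding the square and using \eqref{weak},
\[
E^+-\frac\nu2\int_{\mathcal O}|\h-\nabla\Phi|^2\ge\mu_0-\nu\int_D\m\cdot\nabla\Phi-\nu\int_{|z|<W}\h\cdot\nabla\Phi-\frac\nu2\int|\nabla\Phi|^2 .
\]
We drop the integral over $|z|<W$ and replace $\m$ by $\chi\e_2$. By \eqref{coarse} and the definition of $\mu_0$, the error is at most
\[
C\nu(W\mu_0S)^{1/2}\le\frac\delta4\mu_0+C_\delta\nu^3S .
\]
Now insert \eqref{lin}, \eqref{dir} and \eqref{plane}. The coefficient of $Z$ is positive by \eqref{small}. By \eqref{coarse}, we have $\sigma\N\le(1+o(1))\mu_0$ and $\nu\N/\kappa\le C\ell^{-\delta}\mu_0$. The right-hand side is therefore at least
\[
\nu L\int\Big(a-\frac{\pi a^2}{\sin\beta}\Big)\frac{dr}r+\frac\delta2\mu_0-o(L).
\]
With $\tilde\lambda(s)=\lambda((1-4\delta)s)$, the integral equals
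\[
\frac{\sin\beta}{4\pi}\int_{\delta n_*}^{s(r_1)}(2\tilde\lambda-\tilde\lambda^2)\,ds .
\]
We have $s(r_1)=n-O(\Lambda)$ and $|\tilde\lambda-\lambda|\le C\delta$, with $\tilde\lambda=\lambda=1$ for $s\ge2n_*$. This proves \eqref{lower}.
\end{proof}

\section{Proofs of Theorems \ref{t:screen} and \ref{t:all}}
\label{s:rest}

\begin{proof}[Proof of Theorem \ref{t:screen}]
By approximation we may take $\m$ smooth. Fix $\delta$. Applying \eqref{lower} to both halves of the strip and using the upper bound in Theorem~\ref{t:energy}, we get
\[
\delta\mu_0+\nu\int_{\mathcal O}|\h-\nabla\Phi|^2\le(C\delta+o(1))\,\nu n_*L .
\]
The potentials $\Phi_j$ with $j\ge1$ are supported in $\{|z|\le\nu^{-10}t\}$. Thus $\Phi=\Phi_0$ on $\mathcal C\subset\mathcal O$. By \eqref{Phi0} and \eqref{coarse},
\[
\int\Big(|\nabla\Phi_0|-\frac{a(R)}d\Big)^2\le\frac{C\mu_0}{\sigma\kappa}=o(n_*L).
\]
Finally, the definition of $a$ gives
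\[
\int_{\mathcal C}d^{-2}\Big(a(R)-\frac{\sin\beta}{2\pi}\lambda\big(\ln\tfrac d\nu\big)\Big)^2\le CL(\delta n_*+\Lambda).
\]
These estimates also hold, with $a=0$ and $\Phi=0$, when $r_1\le r_0$. The quantity in the theorem is therefore at most $(C\delta+o(1))n_*$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
The upper bound is \eqref{1dup} below with $b=1$. For the lower bound, \eqref{E} shows that $e/\nu$ is nonincreasing in $\nu$ for fixed $w$ and $P$. Fix $\nu'\ge\nu$ so large that the error in \eqref{main} for $\nu'$ is at most $n_*(\nu')$. For $w\ge2\nu'$ we get
\[
\frac{e(\nu)}\nu\ge\frac{e(\nu')}{\nu'}\ge\frac{\sin^2\beta}{2\pi}\Big(\ln\frac w{\nu'}-2n_*(\nu')\Big).
\]
For $w\le2\nu'$ it suffices that $e\ge0$.
\end{proof}

\section{Discussion}
\label{s:disc}

The lower bound shows why branching ends. Screening the edge charge on the scale $r$ requires walls whose own charges cost an amount proportional to $\sqrt{\ln(r/\nu)}$ per generation. The gain per generation does not grow with $r$. Beyond the scale $\nu e^{n_*}$ the edge therefore looks like a uniformly charged line, as in the one-dimensional theory.

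Several questions remain open. The error in \eqref{main} is additive. The formula identifies the leading order of $e$ when $\ln(w/\nu)$ is at least comparable to $n_*$, but gives only $e=o(\nu n_*)$ for narrower strips, which include those of experimental size. Theorem~\ref{t:screen} determines the strength of the field of near-minimizers but not the shape of their domains. Finally, our model is $\mathbb S^1$-valued and excludes vortices. Cross-tie walls would change the wall energy $\sigma$, and it would be interesting to determine their effect on the cascade.

\appendix
\section{One-dimensional energy}

We prove \eqref{e1d}. For $\m=\m(x)$ let $u=m_1\cos\beta+m_2\sin\beta$, so that $\rho=u'$. The stray field energy per unit length is \cite[Appendix A]{lms}
\[
\frac\nu{4\pi}\iint\ln|x-x'|^{-1}u'(x)u'(x')\,dx\,dx' .
\]
Let $1\le b\le w/2$. Take $\m=\e_2$ outside two edge layers of width $b$, in which the phase is affine. The layers carry charges $\pm\sin\beta$ with density at most $C/b$. Hence
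\begin{equation}\label{1dup}
e_{1d}\le\frac{\nu\sin^2\beta}{2\pi}\ln\frac wb+C(\nu+b).
\end{equation}
The choice $b=\nu$ gives the upper bound in \eqref{e1d}.

Conversely, let $r<w/2$. The flux of $\h$ through the circle of radius $r$ about the edge $x=0$ in the $(x,z)$ plane is $-u(r)$. The integral of $|\h|^2$ over this circle is thus at least $u(r)^2/(2\pi r)$. Since $u^2\ge\sin^2\beta-2|m_1|$, the half-space $\{x<w/2\}$ carries an energy per unit length of at least
\[
\int_\nu^{w/2}\Big(\frac{m_1^2}2+\frac{\nu(\sin^2\beta-2|m_1|)}{4\pi r}\Big)dr\ge\frac{\nu\sin^2\beta}{4\pi}\ln\frac w{2\nu}-C\nu .
\]
Adding the contribution of the other edge completes the proof.

\end{document}
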